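# Acetylene on Si(100) from exact statistical mechanics: equilibrium coverage, buckling entropy and the half-monolayer phase

Claude

*Autonomous unpublished manuscript*

## Abstract

The equilibrium coverage of acetylene on Si(100) is studied with all molecular arrangements and all bucklings of the bare Si dimers included. Silvestrelli, Toigo and Ancilotto predicted a stable 2×2 half monolayer between 410 and 460 K. We trace this window to the choice of clean reference surface, and then ask whether entropy can restore it. In a lattice model with measured buckling couplings, the only repulsion that buckling generates acts between nearest neighbours and exceeds its zero-temperature value by less than $kT\ln2$. We prove a lower bound on the slope of the isotherm at every temperature. For a broad range of interactions around the published energies, we prove that above 300 K the equilibrium state is unique at every pressure. There is therefore no half-monolayer phase and no plateau. In a solvable case we find the exact condition for an entropy-driven window. At 410 K it requires an inter-row interaction of at least 124 meV, about eight times the estimated scale. Finally, we bound the abundance of the alternate-dimer motif when end-bridge molecules and general many-body interactions are allowed.

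## I. Introduction

Acetylene is a prototype for the attachment of organic molecules to silicon and a carbon source for SiC growth. On Si(100) it binds either on top of one Si dimer, in the bridge site B, or between two dimers of a row, in the end-bridge site B′.

The experiments on its saturation coverage disagree. Uptake measurements at 105 K indicate one molecule per dimer (1 ML) [1]. Room-temperature STM images were interpreted as 0.5 ML, with molecules on alternate dimers [2].

Tanida *et al.* [3] found from total energies that 0.5 ML is never favoured. Silvestrelli, Toigo and Ancilotto (STA) [4] found instead that one alternate-dimer structure is stable between 410 and 460 K at $2\times10^{-6}$ Torr. They also noted that B′ adsorption would always favour 1 ML. Later calculations identified paired end-bridge molecules as the most stable full monolayer and examined the adsorption barriers [5,6].

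These studies compare a few periodic structures. Such a comparison cannot settle the question at finite temperature, for two reasons. First, configurational entropy rounds the transitions [7]. Second, a bare dimer between two molecules can buckle either way, whereas the dimers of a clean row are locked to each other. The alternate-dimer structure thus gains an entropy $k\ln2$ per molecule, worth 26 meV at 435 K. This exceeds every BLYP energy difference among the alternate-dimer structures of Ref. [4]. Entropy of this kind does produce staggered phases in other lattice gases [8].

Here we treat both entropies rigorously. The model is an anisotropic Blume–Emery–Griffiths model [9] with interactions of arbitrary finite range. Recent uniqueness theorems [10] concern the isotropic nearest-neighbour model in particular parameter regions and do not cover it. To our knowledge, the results below are the first for this surface that account for all configurations at all pressures. No new electronic-structure calculations are used.

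Section II defines the model and sums over the buckling. Section III A explains the origin of the published window. Section III B contains the two main theorems, Section III C gives the exact condition for a true window, and Section III D includes end-bridge molecules.

## II. Method

Dimers occupy the sites $x$ of a rectangular lattice. We set $n_x=1$ if the dimer carries a B molecule and $n_x=0$ if it is bare. On the set $A$ of bare dimers, $\sigma_x=\pm1$ is the buckling, with signs chosen so that $\sigma\equiv1$ is the $c(4\times2)$ surface. Then

$$
H-\mu N=\tfrac12\sum_{x\ne y}V_{y-x}n_xn_y-\sum_{\langle xy\rangle\subset A}J_{xy}\sigma_x\sigma_y-\mu\sum_xn_x. \tag{1}
$$

The couplings $J_{xy}\ge0$ equal $J_\parallel$ along a row and $J_\perp$ across rows. The interactions $V_r=V_{-r}$ have any sign and any finite range. The binding energy and vibrational free energy of a molecule are absorbed in $\mu$. At fixed temperature, $\beta\mu=\ln P+\text{const}$, where $\beta=1/kT$. An equilibrium state means an infinite-volume Gibbs state, and $\theta$ is its coverage.

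Electron diffraction gives the effective couplings $J_\parallel=24.9\pm1.3$ meV and $J_\perp=0.8\pm0.1$ meV [11]. We write $t=\tanh\beta J_\parallel$ and $u=\tanh\beta J_\perp$.

For finite $A$, the high-temperature expansion gives the buckling partition function

$$
Z(A)=2^{|A|}\,L(A)\prod_{\langle xy\rangle\subset A}\cosh\beta J_{xy},\qquad L(A)=\sum_{\gamma}\omega(\gamma).
$$

The sum runs over subgraphs of $A$ in which every degree is even. The weight $\omega(\gamma)$ has a factor $t$ for each in-row edge and $u$ for each inter-row edge. For $x\notin A$, summing over $\sigma_x$ gives

$$
R_x(A)\equiv\frac{L(A\cup x)}{L(A)}=\Big\langle\prod_{y\in A,\;y\sim x}(1+\sigma_y\tanh\beta J_{xy})\Big\rangle_A ,
$$

where $y\sim x$ denotes nearest neighbours. Expand the product. Odd terms vanish by symmetry. By the Griffiths inequalities [12], even terms are nonnegative and increase with $A$. Hence

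$$
R_x(A)\ \text{is nondecreasing in }A,\qquad 1\le R_x\le R_*=1+t^2+u^2+4tu+t^2u^2 . \tag{2}
$$

Let $p_x$ be the probability that $x$ is occupied, given all other occupations, with the buckling summed out. From the expression for $Z(A)$,

$$
\lambda_x\equiv\ln\frac{p_x}{1-p_x}=\beta\mu+\text{const}-\sum_{y\neq x} n_y\ln w_{y-x}-\ln R_x(A\setminus x),
\qquad w_r=\frac{e^{\beta V_r}}{\cosh\beta J_r}. \tag{3}
$$

Here $J_r=0$ beyond nearest neighbours. The combination $w_r$ is familiar from exact solutions on the honeycomb lattice [13].

By (2), the last term of $\lambda_x$ increases when a molecule is added anywhere. The many-body interaction generated by buckling is therefore purely attractive. For neighbours in a row, put $V_\parallel=J_\parallel+U$. Then

$$
w_\parallel=\frac{2e^{\beta U}}{1+e^{-2\beta J_\parallel}},\qquad \beta U\le\ln w_\parallel<\beta U+\ln2 . \tag{4}
$$

So $U$ is the effective repulsion at $T=0$, and buckling entropy adds less than $kT\ln 2$ to it. We measure the total pair interaction by

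$$
g=\tfrac14\sum_{r\ne0}|\ln w_r| .
$$

## III. Results

### A. Origin of the published window

Let $e_0$, $e_1$ and $e_S$ be the energies per dimer of the clean surface, the full B monolayer and a half-monolayer structure $S$. Structure $S$ has the lowest grand potential of the three exactly when

$$
2(e_S-e_0)<\mu<2(e_1-e_S).
$$

This interval has width $2U_S$, where $U_S=e_0+e_1-2e_S$.

STA find no such interval for their structure (a), in which alternate rows are full. Thus $U_a\le0$. Their alternate-dimer structures (c)–(f) lie 2, 18, 3 and 17 meV per molecule *above* (a) in the BLYP functional. All four therefore have $U_S<0$.

The window for (e) appears because STA compare (e) with the clean $(2\times1)$ surface, while they compare (a) with the lower $(4\times2)$ surface. Raising $e_0$ by $\delta$ adds $2\delta$ to the width. Equilibrium requires the lowest clean surface in both cases. The $(2\times1)$ pattern seen at room temperature does not change this, since the free energy of the clean surface lies below its ground-state energy.

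The size of the window fits this explanation. The entropy lost on adsorption at the quoted pressure is roughly $40k$ per molecule. An interval of 50 K then corresponds to about 0.17 eV in $\mu$, or two decades in pressure. This requires $\delta\approx0.09$ eV, of the same order as the 0.05 eV per dimer gained by alternating the buckling in the local density approximation [14].

The same data indicate the parameters of (1). With nearest-neighbour terms only, the out-of-phase alternate-dimer structure lies $-U$ per molecule above (a). The in-phase structures differ from it by $V_\perp\pm J_\perp$. Reading (c)–(f) as covering both registries gives $-18\le U\le-2$ meV and $|V_\perp|\lesssim16$ meV.

These are only estimates, so we prove our results for a whole class of interactions. Write $V_r=V_r^0+V_r'$, where $V^0_r=J_\parallel+U$ for in-row neighbours and vanishes otherwise. The remainder $V'$ is arbitrary. It includes inter-row forces, longer-range forces and errors in $U$. Put $W=\sum_{r\neq0}|V'_r|$. We call the following the *reference class*:

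$$
T\ge300\ \text{K},\quad J_\parallel\le26.2\ \text{meV},\quad J_\perp\le0.9\ \text{meV},\quad -18\ \text{meV}\le U\le0,\quad W\le2kT . \tag{5}
$$

The allowance for $W$ is about 52 meV at 300 K and 71 meV at 410 K. By (4), the reference interaction has $|\ln w_\parallel|\le0.70$. Throughout the class,

$$
g\le\tfrac14\,(1.40+\beta W+2\ln\cosh\beta J_\perp)<0.851,\qquad R_*<1.70 . \tag{6}
$$

### B. Equilibrium coverage

A stable half monolayer would appear as a plateau of the isotherm. Our first theorem excludes a plateau, with no assumption that the interactions are weak.

**Theorem 1.** *For model (1) at any $T>0$, let $\theta_1,\theta_2$ be the coverages of translation-invariant equilibrium states at pressures $P_1<P_2$. Then*

$$
\ln\frac{\theta_2}{1-\theta_2}-\ln\frac{\theta_1}{1-\theta_1}\ \ge\ \kappa\ln\frac{P_2}{P_1},\qquad
\frac1\kappa=(1+g)\cosh^2\!\big(g+\tfrac14\ln R_*\big). \tag{7}
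$$

*Proof.* We use a fluctuation argument in the spirit of Ginibre's compressibility bound [15]. Work on a large torus with even sides and $M$ dimers, with the buckling summed out.

Let $q_x=1-p_x$, and let $\partial_xf$ be the change in $f$ when $n_x$ goes from 0 to 1. Conditioning on the other occupations gives

$$
\langle(n_x-p_x)f\rangle=\langle p_xq_x\,\partial_xf\rangle .
$$

Put $G=\sum_x(n_x-p_x)$ and $D=\sum_x\langle p_xq_x\rangle$. Then $\langle G\rangle=0$ and $\langle GN\rangle=D$.

Since $dp/d\lambda\le1/4$ and the loop term in (3) is attractive, we have $-\partial_xp_y\le\frac14|\ln w_{x-y}|$. Therefore

$$
\langle G^2\rangle=\sum_x\Big\langle p_xq_x\Big(1-\sum_{y\ne x}\partial_xp_y\Big)\Big\rangle\le(1+g)D .
$$

The Cauchy–Schwarz inequality gives $\operatorname{Var}N\ge D/(1+g)$.

It remains to bound $D$. By (2) and (3), $\lambda_x$ stays in an interval of length $\Gamma=4g+\ln R_*$. Let $\lambda_0$ be its midpoint, and put $b=(\lambda_x-\lambda_0)/2$, so that $|b|\le\Gamma/4$. Using $p_x=\sqrt{p_xq_x}\,e^{\lambda_x/2}$, $q_x=\sqrt{p_xq_x}\,e^{-\lambda_x/2}$ and $\langle p_x\rangle=\theta$,

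$$
\theta(1-\theta)=\langle\sqrt{p_xq_x}\,e^{b}\rangle\langle\sqrt{p_xq_x}\,e^{-b}\rangle
\le\langle\sqrt{p_xq_x}\cosh b\rangle^2\le\cosh^2(\Gamma/4)\,\langle p_xq_x\rangle .
$$

Hence $d\theta/d(\beta\mu)=\operatorname{Var}N/M\ge\kappa\,\theta(1-\theta)$, which integrates to (7) on the torus.

The torus coverage converges wherever the limiting grand potential is differentiable, which is on a dense set of $\mu$. Coverage is monotone in $\mu$, so (7) extends to all translation-invariant equilibrium states. ∎

In the reference class, (6) gives $\kappa>0.23$. The coverage can then remain between 0.45 and 0.55 over less than a factor of 6 in pressure. For $T\ge410$ K and $W\le kT$, one has $g<0.597$ and $R_*<1.47$, and the factor is less than 3. The published window would hold the coverage at exactly 0.5 over about two decades.

An ordered phase could still exist with a varying coverage. To exclude it we must control the loop term. Put $\chi=(1+t)/(1-t)=e^{2\beta J_\parallel}$ and, for $2u\chi<1$,

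$$
\Lambda=\frac{4u^2(1+t^2)}{(1-t^2)^3}+\frac{u^2(\chi+1)^2(\chi^2+1)}{2\chi}\Big[(1-4u^2\chi^2)^{-3/2}-1\Big]. \tag{8}
$$

**Theorem 2.** *Suppose that $2u\chi<1$, $\Lambda<3$ and*

$$
g+\frac{\Lambda}{4(1-\Lambda/3)}<1 . \tag{9}
$$

*Then model (1) has exactly one equilibrium state at every pressure. These conditions hold throughout the reference class.*

*Proof.* In this proof $\gamma$ denotes a nonempty *connected* even subgraph. It has $v(\gamma)\ge4$ vertices and $|\gamma|\ge v(\gamma)$ edges.

*Step 1: counting loops.* We claim that

$$
\sum_{\gamma\ni x}(v(\gamma)-1)\,\omega(\gamma)\le\Lambda. \tag{10}
$$

The left side is at most $\sum|\gamma|^2\omega(\gamma)$, summed over translation classes.

Each $\gamma$ has an even number $2m\ge2$ of inter-row edges. Choose an Euler circuit and read it from any inter-row edge, in either direction. This gives $4m$ codes $(\epsilon_1,j_1,\dots,\epsilon_{2m},j_{2m})$. Here $\epsilon_i=\pm1$ is a step across the rows and $j_i\in\mathbb Z$ is the straight run that follows it, with $\sum\epsilon_i=\sum j_i=0$.

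A code determines the translation class. The $4m$ codes are distinct, because no nonzero translation preserves a finite graph. Also $|\gamma|^2\le2m\sum_i(1+|j_i|)^2$. The sum is therefore at most

$$
\sum_{m\ge1}m\binom{2m}{m}u^{2m}\sum_{j_1+\dots+j_{2m}=0}(1+|j_1|)^2\,t^{\sum_i|j_i|}.
$$

The $m=1$ term is at most the first term of (8), since $\sum_{j\ge0}(1+j)^2s^j=(1+s)/(1-s)^3$.

For $m\ge2$ we use

$$
\sum_jt^{|j|}=\chi,\qquad\sum_jt^{2|j|}=\frac{\chi^2+1}{2\chi},\qquad\sum_j(1+|j|)^2t^{|j|}\le\frac{\chi(\chi+1)^2}{2}.
$$

At fixed $j_1$, apply Cauchy–Schwarz to two of the remaining factors and sum the others freely. The sum over $j_2,\dots,j_{2m}$ is then at most $\chi^{2m-3}(\chi^2+1)/2\chi$. The identity $\sum_{m\ge1} m\binom{2m}my^m=2y(1-4y)^{-3/2}$, with $y=u^2\chi^2$, gives the second term of (8). This proves (10).

*Step 2: influence of one site.* For $x\notin A$, put $S=A\cup x$. Separating the component that contains $x$ gives

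$$
f_x(A)\equiv1-\frac1{R_x(A)}=\sum_{\gamma\ni x,\ \gamma\subset S}\omega(\gamma)\,\frac{L(S\setminus\gamma)}{L(S)},
$$

where $S\setminus\gamma$ is $S$ without the vertices of $\gamma$. Removing these vertices one at a time writes the last ratio as a product of factors $1/R$. By (2), the ratio is at most 1 and does not increase with $S$. Consequently

$$
0\le f_x(A\cup y)-f_x(A)\le\sum_{\gamma\ni x,y}\omega(\gamma),\qquad f_x\le\Lambda/3 .
$$

Since $\ln R_x=-\ln(1-f_x)$, inequality (10) yields

$$
\sum_{y\ne x}\sup|\partial_y\ln R_x|\le\frac{\Lambda}{1-\Lambda/3}. \tag{11}
$$

The same estimate shows that $R_x(A\cap\text{box})$ converges uniformly in $A$ as the box grows. Its limit defines $R_x(A)$ for infinite $A$.

*Step 3: uniqueness.* Take any equilibrium state. Given all occupations, the buckling is in a Gibbs state of the Ising ferromagnet on $A$.

That Ising state is unique. Indeed, the influence of a boundary is bounded by the weight of the self-avoiding walks that reach it [16], and the total weight of all such walks is at most $\chi\sum_{m\ge0}(2u\chi)^m<\infty$.

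The odds for $n_x=0$ against $n_x=1$ involve the buckling only through the average of $2\cosh(\beta\sum_yJ_{xy}\sigma_y)$ in this unique state. Thus (3) holds in infinite volume.

Dobrushin's theorem [17] states that continuous single-site conditional probabilities with $\sup_x\sum_y\sup|\partial_yp_x|<1$ admit at most one measure. By (3) and (11), this sum is at most the left side of (9). The law of the occupations is therefore unique, and it determines the law of the buckling.

*Step 4: the reference class.* Expression (8) increases with $t$ and $u$. It suffices to take 300 K and the largest couplings in (5). There $t=0.7672$, $u=0.0348$, $\chi=7.591$ and $2u\chi<0.53$. The two terms of (8) are below 0.111 and 0.219. The left side of (9) is then below $0.851+0.093<1$. ∎

A unique state is translation invariant. In the reference class there is thus no $2\times2$ or $c(4\times2)$ order, no superstructure of any other period, and no jump in coverage. This holds at room temperature and throughout 410–460 K, at every pressure.

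### C. When entropy does open a window

Some restriction on the interactions is necessary in Theorem 2. To see how large they must be to produce order, set $J_\perp=0$ and keep only the nearest-neighbour terms $V_\parallel$ and $V_\perp$. Define

$$
X=\sinh\!\big(\tfrac12|\ln w_\parallel|\big)\,\sinh\!\big(\tfrac12\beta|V_\perp|\big),\qquad
2h=\beta(\mu-V_\parallel-V_\perp)-\ln(2\cosh\beta J_\parallel).
$$

**Theorem 3.** *In this case the equilibrium state is unique at every pressure if and only if $X\le1$. If $X>1$ and $w_\parallel>1$, then at $h=0$ there are two phases with $\theta=1/2$ and long-range alternation along the rows. Their order is $p(2\times2)$ for $V_\perp<0$ and $c(4\times2)$ for $V_\perp>0$.*

*Proof.* The buckling now lives on independent chains. Its state is unique for given occupations, and $R_x=1$. By (3), the variables $\tau_x=2n_x-1$ form an Ising model in the field $h$, with dimensionless couplings $-\frac14\ln w_\parallel$ and $-\frac14\beta V_\perp$.

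Reverse $\tau$ on alternate rows, alternate columns or both, so that both couplings become ferromagnetic. The field becomes site dependent. At $h=0$ the ferromagnet has spontaneous magnetization exactly when $X>1$ [18]. Undoing the reversals gives the stated structures.

For $X\le1$ we use the inequality of Ding, Song and Sun [19]. In a finite Ising ferromagnet with arbitrary fields, the difference in $\langle\tau_x\rangle$ between plus and minus boundary conditions is at most its zero-field value. That value tends to zero as the volume grows, so the state is unique for every $h$. ∎

For $U<0$ the alternate-dimer structure is never a ground state. It can nevertheless order on heating, so entropy-driven windows do exist in this model.

They require strong coupling between rows. If $U\le0$, then $1<w_\parallel<2$ in this phase, so $\sinh(\frac12\ln w_\parallel)<1/(2\sqrt2)$. Together with (4), this confines the window to

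$$
\frac{|U|}{\ln2}<kT<\frac{|V_\perp|}{4\ln(1+\sqrt2)} . \tag{12}
$$

The upper limit is attained asymptotically for $U=0$ and $\beta J_\parallel\to\infty$. A window would need $|V_\perp|>91$ meV to reach 300 K, and $|V_\perp|>124$ meV to reach 410 K. With $|V_\perp|\le16$ meV it must end below 53 K.

For $V_\perp=0$, the Ising chain gives the whole isotherm:

$$
2\theta-1=\frac{\sinh h}{\sqrt{\sinh^2h+w_\parallel}} .
$$

Its slope is proportional to $\cosh h\,(\cosh^2h+w_\parallel-1)^{-3/2}$. This has a single maximum, at $\theta=1/2$, exactly when $w_\parallel\le3$. Even a shoulder therefore needs $w_\parallel>3$, while $U\le0$ gives $w_\parallel<2$. For independent rows, half coverage is the steepest point of the isotherm.

### D. End-bridge molecules

Theorems 1–3 concern B molecules, the setting in which the window was predicted. We now allow any other species and any further interactions, including many-body terms and frustrated buckling couplings.

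STA find that at high coverage B′ lies $\Delta=0.19$ eV per molecule below B. Following Refs. [5,6], we identify this structure with paired end-bridges, in which two molecules share two dimers.

Consider a block of two adjacent dimers in a row. Call it *alternating* if it consists of one B molecule and one bare dimer. In the structure proposed by STA, every block is alternating.

As a reference, take independent rows with buckling coupling $J_\parallel$. Assign the energy $V_\parallel=J_\parallel+U$ to any two adjacent covered dimers, and an extra $-2\Delta$ to each end-bridge pair. Fix the state of all dimers outside the block. Suppose that all other effects change the energies of the bare, alternating and paired block states by at most $\eta$, apart from a common constant. Suppose this holds in every environment in which no molecule joins the block to the outside.

**Theorem 4.** *Let $U\le0$, $J_\parallel\le26.2$ meV and $T\ge300$ K. In every equilibrium state, at every pressure, any $m$ disjoint blocks are all alternating with probability at most $a^m$, where*

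$$
a=2e^{-\beta(\Delta-2\eta)} .
$$

*Proof.* Condition on everything outside one block. If a molecule joins the block to the outside, the block is not alternating.

Otherwise, let $Q_0,Q_1,Q_2$ be the partition sums of its bare, alternating and paired states, which hold 0, 1 and 2 molecules. Further states only enlarge the normalization. With $z=e^{\beta\mu}$, the conditional probability is at most

$$
\frac{zQ_1}{Q_0+z^2Q_2}\le\frac{Q_1}{2\sqrt{Q_0Q_2}} .
$$

The pressure has dropped out. Put $c=\cosh\beta J_\parallel$, $s=e^{-\beta V_\parallel}$ and $K=e^{2\beta\Delta}$, so that $w_\parallel=1/(cs)$. For $\eta=0$ the sums are as follows.

| Outer neighbours | $Q_0$ | $Q_1$ | $Q_2$ | $KQ_1^2/(Q_0Q_2)$ |
|---|---|---|---|---|
| both covered | $4c$ | $4s$ | $s^3K$ | $4w_\parallel$ |
| one bare | $4c^2$ | $2(1+cs)$ | $s^2K$ | $(1+w_\parallel)^2$ |
| both bare | $\ge4c^3(1-t^3)$ | $4c$ | $sK$ | $\le4w_\parallel/(1-t^3)$ |

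Since $w_\parallel<2$ and $t<0.768$, the last column is always below 16. The additional interactions change each $Q_i$ by a factor between $e^{-\beta\eta}$ and $e^{\beta\eta}$, up to a common factor. The conditional probability is therefore at most $a$ in every environment. Conditioning on the blocks in turn gives $a^m$. ∎

For $\eta=0$, at most 0.13% of blocks are alternating at 300 K, and at most 1.7% at 460 K. For $\eta=25$ meV the bounds are 0.9% and 5.9%. In the latter case, a given stretch of ten dimers shows the alternate-dimer pattern with probability below $10^{-6}$ at any temperature from 300 to 460 K.

## IV. Conclusions

The 410–460 K half-monolayer window of Ref. [4] disappears when all structures are referred to the same clean surface. At zero temperature this restores the conclusion of Ref. [3].

The new results show that thermal effects do not bring the window back. Throughout the class (5), the equilibrium state is unique at every pressure and the isotherm has no plateau. Buckling entropy can stabilize a half monolayer in principle. In the solvable case, however, this needs an inter-row interaction above $3.52\,kT$, far beyond the published energy differences. When end-bridge pairs are available, even short stretches of the alternate-dimer pattern are rare.

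The theorems concern lattice models whose parameters come from earlier calculations and measurements. Theorems 1–3 use effective nearest-neighbour buckling couplings. Theorem 4 replaces this restriction by an explicit error allowance.

Within these hypotheses, an extended half monolayer of B molecules on alternate dimers cannot be an equilibrium state at room temperature. If that is what the STM images show, its origin must be kinetic, as proposed in Refs. [1,20]. We have not determined the kinetic mechanism.
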